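\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cX}{\mathcal X}
\newcommand{\E}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\I}{\mathcal I}
\newcommand{\MI}{\operatorname{MI}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\un}[1]{\mathbf 1_{(#1)}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title[Maxima of intricacy functionals]{Sharp asymptotics for the maxima of intricacy functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
J. Buzzi and L. Zambotti proved that the largest \emph{neural complexity} of $N$ random variables with $d$ values is equivalent to $N\log d/4$. For binary variables we show that this maximum is
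\[
\frac{N^2/4-\theta}{N+1}\,\log 2+O(N^{-3/2}\log^4N),
\]
where $\theta=5.0992\ldots$ is an explicit constant, depending very slightly on the parity of $N$. We obtain corresponding formulae at prescribed entropy and for all \emph{intricacies}, and we show that the marginals of the maximizers have \emph{Poisson statistics} at the threshold.

For every $d$ we prove that the analogue of $\theta$ exists. For even $N$, the binary formula for it fails at every prime power $d\geq3$, and the constant is equivalent to $2/d$ along prime powers.

The main tool is a sharp inequality on the hypercube: no set meets noticeably more subcubes of large dimension and codimension than a random set of the same size.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Neural complexity and its maximum}
Let $\cX(d,N)$ be the set of \emph{systems} $X=(X_1,\dots,X_N)$ of random variables with values in $\{0,\dots,d-1\}$. We write $\HH$ for entropy, with natural logarithms, and $\MI(Y,Z)=\HH(Y)+\HH(Z)-\HH(Y,Z)$ for mutual information. Tononi, Sporns and Edelman \cite{TSE} proposed to measure the complexity of a neural system by averaging the information shared across its bipartitions. In the normalization of \cite{BZ1}, their \emph{neural complexity} is
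\[
\I(X):=\frac1{N+1}\sum_{S\subset\{1,\dots,N\}}\binom N{|S|}^{-1}\MI(X_S,X_{S^c}),
\qquad X_S:=(X_i)_{i\in S}.
\]
Let $\I(d,N)$ be its maximum over $\cX(d,N)$, and $\I(d,N,x)$ its maximum under the constraint $\HH(X)=xN\log d$.

The main theorem of Buzzi and Zambotti \cite[Theorem 1.1]{BZ2} gives the growth rates: $\I(d,N)/N\to\log d/4$, and the rate is $x(1-x)\log d$ at entropy rate $x$. Their upper bound compares $X$ with an ideal system, in which small subsystems are uniform and large ones determine everything. Their lower bound comes from uniform laws on sparse random supports. To measure what is left between the two, set
\begin{equation}\label{defV}
V_d(N):=\frac{N^2}4-(N+1)\,\frac{\I(d,N)}{\log d}.
\end{equation}
The stated theorem is that $V_d(N)=o(N^2)$, but the estimates in \cite[Sections 3 and 4]{BZ2} actually give $0\leq V_d(N)\leq C$. We know of no later improvement. Ideal systems correspond to maximum distance separable codes, see \cite{RVG}, and they do not exist for fixed $d$ and large $N$ \cite[Section 3]{BZ2}. Random codes were observed numerically to come within a few bits of the ideal for a related functional \cite{Teg}. The remaining questions are the exact price of a fixed alphabet, and whether any construction does better than a random one.

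\subsection{Main Results}
We state the results here for the neural complexity; general intricacies are treated in Section \ref{sec:gen}. Let $\Pi_\rho$ be a Poisson variable with mean $\rho$, let $\{h\}$ be the fractional part of $h$, and set
\[
g(\rho):=\E\log(1+\Pi_\rho),\qquad \phi(u):=g(e^u)-u^+,\qquad B(h):=\{h\}(1-\{h\}).
\]
We define a $1$-periodic function and, for $r\in\{0,1\}$, a constant:
\begin{align*}
\Theta_d(h)&:=B(h)+\frac2{\log d}\sum_{k\in\Z}\phi\big((h-k)\log d\big),\\
\theta_d(r)&:=\min_{h\in\R}\big\{(h-r/2)^2+\Theta_d(h)\big\}.
\end{align*}
Throughout, $r$ denotes $N$ modulo $2$.

\begin{theorem}\label{thm:max}
Let $0<\alpha<1/2$.
\begin{enumerate}
\item Uniformly in $x\in[\alpha,1-\alpha]$,
\[
\frac{\I(2,N,x)}{\log2}=\frac{x(1-x)N^2-\Theta_2(xN)}{N+1}+O\Big(\frac{\log^4N}{N^{3/2}}\Big).
\]
\item We have
\[
\frac{\I(2,N)}{\log 2}=\frac{N^2/4-\theta_2(r)}{N+1}+O\Big(\frac{\log^4N}{N^{3/2}}\Big),
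\]
and the error term is non-negative for every $N$.
\item The function $\Theta_2$, and hence $\theta_2(0)$ and $\theta_2(1)$, stay within $10^{-6}$ of $\frac16+\frac{\kappa}{\log^22}=5.0992\ldots$, where, $\gamma$ being Euler's constant,
\begin{equation}\label{kappa}
\kappa:=\frac{\pi^2}6-\gamma^2+2\int_0^1\Big(\frac1v+\frac1{\log(1-v)}\Big)\log\frac1v\,dv=2.3698\ldots
\end{equation}
\end{enumerate}
\end{theorem}

The new and difficult half is the upper bound on $\I$. It shows that sparse random supports are optimal to this precision among all binary laws. It holds in fact for each size of subsystem separately.

\begin{definition}
The \textbf{entropy profile} of $X\in\cX(d,N)$, not normalized, is
\[
\HH_k(X):=\binom Nk^{-1}\sum_{|S|=k}\HH(X_S),\qquad 0\leq k\leq N.
\]
The \textbf{Poisson profile} with total entropy $H$ is $\Psi_k(H):=H-g(e^Hd^{-k})$.
\end{definition}

\begin{theorem}\label{thm:profile}
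There is an absolute constant $C$ such that, for all $X\in\cX(2,N)$ and all $k$ with $n:=k\wedge(N-k)\geq2$,
\[
\HH_k(X)\leq\Psi_k(\HH(X))+C\,\frac{\log^3n}{\sqrt n}.
\]
Conversely, for all $k$ and $H\in[0,N\log2]$, some $X\in\cX(2,N)$ with entropy $H$ has $\HH_k(X)\geq\Psi_k(H)-2e^{-H}$.
\end{theorem}

It is shown in \cite{BZ2} that approximate maximizers have the ideal profile up to $o(N)$, and so have a threshold. For exact maximizers we can now describe the inside of the threshold window.

\begin{theorem}\label{thm:poisson}
Let $X^N\in\cX(2,N)$ have entropy $x_NN\log2$, with $x_N$ in a compact subset of $]0,1[$, and suppose that $\I(X^N)=\I(2,N,x_N)-o(1/N)$. This includes the maximizers of $\I$ over $\cX(2,N)$.
\begin{enumerate}
\item We have $\sum_{k=0}^N|\HH_k(X^N)-\Psi_k(\HH(X^N))|\to0$.
\item Suppose that $e^{\HH(X^N)}2^{-k_N}\to\rho\in\,]0,\infty[$ along a subsequence. Choose uniformly a set $S$ of size $k_N$ and a word $y\in\{0,1\}^S$. Along this subsequence, $e^{\HH(X^N)}\,\bbP(X^N_S=y\mid S,y)$ converges in law to $\Pi_\rho$.
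\end{enumerate}
\end{theorem}

One would like to replace $2$ by any $d$ in Theorem \ref{thm:max}. The expansion does keep its form, but the formula for the constant becomes false.

\begin{theorem}\label{thm:d}
Let $d\geq2$.
\begin{enumerate}
\item $V_d(N)\leq V_d(N+2)$ for all $N\geq1$, and $v_d(r):=\lim_KV_d(2K+r)$ satisfies $r/4<v_d(r)\leq\theta_d(r)$. In particular
\[
\frac{\I(d,N)}{\log d}=\frac{N-1}4-\frac{v_d(r)-1/4}N+o\Big(\frac1N\Big).
\]
\item If $d\geq3$ is a prime power, then
\[
v_d(0)\leq\ell_d:=2\sum_{j\geq1}\frac j{d^j-1}<\theta_d(0).
\]
\item $\liminf_{d\to\infty}d\,v_d(0)\geq2$. Hence $v_d(0)\sim2/d$ along prime powers.
\end{enumerate}
\end{theorem}

\subsection{Strategy of Proof and Organization of the paper}
Fix the coordinates one at a time, in random order and at random values, so as to obtain nested random subcubes. Suppose that $m$ points of a set $A\subset\{0,1\}^N$ lie in the current subcube. Typically their probability of all surviving the next step is not much below $2^{-m}$. Otherwise it would have been too small at many earlier steps as well, and $A$ does not have enough subsets of size $m$ to make up for this. On a binary alphabet, the probability that all the points die equals the probability that they all survive. So fixing a coordinate empties the subcube at least as often as deleting each point with probability $1/2$, up to a small error. Iteration gives the Poisson bound of Proposition \ref{prop:hit}.

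Section \ref{sec:int} expresses intricacies through Laplace transforms. Section \ref{sec:up} contains the upper bounds, and Section \ref{sec:rand} the matching construction. Section \ref{sec:d} deals with larger alphabets and Section \ref{sec:gen} with general intricacies. The Appendix evaluates $\Theta_d$.

Several ingredients have precedents. The use of entropy profiles and the random construction are due to \cite{BZ2}. The increments of the profile are a discrete form of the EXIT function of coding theory, see \cite{KKM}, and the random linear codes behind Theorem \ref{thm:d}(2) are classical. Lemmas \ref{lem:step} and \ref{lem:pair} resemble Talagrand's positivity principle for overlaps in spin glasses \cite{Tal}, which we do not use. The intersections of a set with random subcubes are studied by Alon, Axenovich and Goldwasser \cite{AAG}, who conjecture that exactly one point is seen with probability at most $1/e+o(1)$. Chao, Xu and Zakharov \cite{CXZ} proved this for random affine subspaces, using Gowers norms. Proposition \ref{prop:hit} is a bound of the same kind for empty subcubes; it does not settle that conjecture.

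\subsection{Further questions}
We have not determined $v_d(r)$ for any $d\geq3$. Is $v_d(0)=\ell_d$ for large prime powers? What is the order of $v_d(0)$ for other $d$? Our bounds leave it between $1/d$ and $1/\log d$. We also do not know the true size of the error terms in Theorem \ref{thm:max}.

\section{Intricacy and entropy profiles}\label{sec:int}

\subsection{Definition}
Let $\lambda_c$ be a probability measure on $[0,1]$, symmetric about $1/2$. The associated \textbf{intricacy} is
\[
\I^c(X):=\sum_Sc^N_{|S|}\MI(X_S,X_{S^c}),\qquad c^N_k:=\int w^k(1-w)^{N-k}\,\lambda_c(dw).
\]
These are the functionals classified in \cite{BZ1}. The numbers $p_N(k):=\binom Nkc^N_k$ form the law of a variable $D_N$ which is symmetric about $N/2$. Lebesgue measure gives $p_N(k)=1/(N+1)$ and $\I^c=\I$. We define $\I^c(d,N)$ and $\I^c(d,N,x)$ as before.

\subsection{Distance from the ideal profile}
For $X\in\cX(d,N)$ write $H:=\HH(X)=h\log d$ and
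\[
\Delta_k(X):=\frac{\HH_{k+1}(X)-\HH_k(X)}{\log d},\qquad
\delta_k(X):=(k\wedge h)\log d-\HH_k(X).
\]
Since $\Delta_k\log d$ is an average of conditional entropies $\HH(X_i\mid X_S)$, we have $0\leq\Delta_k\leq1$. Thus $\delta_k$ is non-negative, non-decreasing for $k\leq h$ and non-increasing for $k\geq h$.

By symmetry, $\I^c(X)=2\sum_kp_N(k)\HH_k(X)-H$. As $2(k\wedge h)-h=k-|k-h|$,
\begin{equation}\label{Ic}
\I^c(X)=\Big(\frac N2-\E|D_N-h|\Big)\log d-2\sum_{k=0}^Np_N(k)\,\delta_k(X).
\end{equation}
For the neural complexity, $2\sum_{k=0}^N(k\wedge h)-(N+1)h=h(N-h)-B(h)$. Indeed this holds for integer $h$, and both sides are affine in between. Therefore
\begin{equation}\label{V}
V(X):=\frac{N^2}4-(N+1)\frac{\I(X)}{\log d}=\Big(h-\frac N2\Big)^2+B(h)+\frac2{\log d}\sum_{k=0}^N\delta_k(X),
\end{equation}
and $V_d(N)=\min_XV(X)$.

For the Poisson profile, the role of $\delta_k$ is played by $\phi_k:=\phi((h-k)\log d)$:
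\begin{equation}\label{dphi}
\Psi_k(H)-\HH_k(X)=\delta_k(X)-\phi_k.
\end{equation}
Jensen's inequality gives $g(\rho)\leq\log(1+\rho)$ and
\[
g(\rho)\geq-\log\E\frac1{1+\Pi_\rho}=\log\frac\rho{1-e^{-\rho}}>(\log\rho)^+.
\]
Hence
\begin{equation}\label{tail}
0<\phi(u)\leq e^{-|u|},\qquad 0<\phi_k\leq d^{-|k-h|}.
\end{equation}

\subsection{Random subcubes and Laplace transforms}
Order the coordinates uniformly at random and let $S_k$ be the set of the first $k$. Let $\xi$ be an independent uniform point of $\{0,\dots,d-1\}^N$. The sets
\[
Q_k:=\{z:z_{S_k}=\xi_{S_k}\}
\]
are nested, and $Q_k$ is a uniformly random subcube of codimension $k$. Fix $k$ and a system $X$ with law $\mu$ and entropy $H$. For $s\geq0$ set
\begin{gather*}
Y:=d^k\mu(Q_k),\qquad \rho:=e^Hd^{-k},\\
\psi(s):=d^{-k}\sum_z\big(1-e^{-sd^k\mu(z)}\big),\qquad\psi_\rho(s):=\rho\,(1-e^{-s/\rho}).
\end{gather*}
Both $\psi(s)$ and $\psi_\rho(s)$ lie in $[0,s]$, and $e^{-\psi_\rho}$ is the Laplace transform of $\Pi_\rho/\rho$. Let $A_s$ be a random set, independent of $Q_k$, containing each $z$ independently with probability $1-e^{-sd^k\mu(z)}$. Then
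\begin{equation}\label{void}
\E e^{-sY}=\bbP(A_s\cap Q_k=\emptyset),\qquad d^{-k}\,\E|A_s|=\psi(s).
\end{equation}

\begin{lemma}\label{lem:int}
We have
\begin{gather}
\Psi_k(H)-\HH_k(X)=\int_0^\infty\big(\E e^{-sY}-e^{-\psi_\rho(s)}\big)\frac{ds}{s^2},\label{int1}\\
\int_0^\infty\big(\psi_\rho(s)-\psi(s)\big)\frac{ds}{s^2}=0.\label{int2}
\end{gather}
\end{lemma}

\begin{proof}
For $y\geq0$,
\begin{equation}\label{ylogy}
y\log y=\int_0^\infty\big(e^{-sy}-1+y(1-e^{-s})\big)\frac{ds}{s^2},
\end{equation}
since both sides are continuous, vanish at $0$ and $1$, and have second derivative $1/y$. The integrand is non-positive for $y\leq1$ and non-negative for $y\geq1$, so Fubini's theorem applies below. The variables $Y$ and $Y':=\Pi_\rho/\rho$ have mean $1$, and
\[
\E(Y\log Y)=k\log d-\HH_k(X),\qquad\E(Y'\log Y')=g(\rho)-\log\rho=k\log d-\Psi_k(H).
\]
This gives \eqref{int1}. Summing \eqref{ylogy} over $y=d^k\mu(z)$ with weights $d^{-k}$ yields
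\[
-\log\rho=\int_0^\infty(1-e^{-s}-\psi(s))\,\frac{ds}{s^2}.
\]
Taking $y=1/\rho$ and multiplying by $\rho$ yields the same identity with $\psi_\rho$ in place of $\psi$.
\end{proof}

\section{Upper bounds for binary systems}\label{sec:up}

In this section $d=2$.

\subsection{The probability of missing a set}
A random set with $\rho2^k$ points misses $Q_k$ with probability about $e^{-\rho}$. The following proposition says that no set does noticeably better.

\begin{prop}\label{prop:hit}
There is an absolute constant $C_0$ with the following property. Let $A\subset\{0,1\}^N$, $n:=k\wedge(N-k)\geq2$ and $\rho:=|A|2^{-k}$. Then
\[
\bbP(A\cap Q_k=\emptyset)\geq e^{-\rho}-\eps_n(\rho\wedge1),\qquad\eps_n:=1\wedge\frac{C_0\log^2n}{\sqrt n}.
\]
\end{prop}

We first compare one step of the sequence $(Q_j)$ with a random deletion of points.

\begin{lemma}\label{lem:step}
Let $1\leq L\leq j$ and $1\leq n\leq N-j$ be integers, $A\subset\{0,1\}^N$ and $\sigma:=|A|2^{-j}$. Then
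\[
\bbP(A\cap Q_{j+1}=\emptyset)\geq\E\,2^{-|A\cap Q_j|}-(\sigma\wedge1)\frac Ln-\sigma e^{-L^2/n}.
\]
\end{lemma}

\begin{proof}
For non-empty $U\subset\{0,1\}^N$, let $F(U)$ be the number of coordinates on which all points of $U$ agree. Given $Q_0,\dots,Q_l$ with $U\subset Q_l$, the probability that $U\subset Q_{l+1}$ is
\[
\pi_l(U):=\frac{F(U)-l}{2(N-l)}.
\]
The set $Q_l\setminus Q_{l+1}$ has the same conditional law as $Q_{l+1}$; this is where we use $d=2$. So $\pi_l(U)$ is also the conditional probability that $U\cap Q_{l+1}=\emptyset$. With $\pi_j(\emptyset):=1$ we get
\begin{equation}\label{step1}
\bbP(A\cap Q_{j+1}=\emptyset)=\E\,\pi_j(A\cap Q_j).
\end{equation}

Let $\eta:=L/(2n)$. Call a non-empty set $U$ \emph{bad} if $0\leq\pi_j(U)<2^{-|U|}-2\eta$. If $U$ is bad, $|U|=m$ and $j-L\leq l<j$, then
\[
\pi_l(U)\leq\frac{F(U)-j+L}{2(N-j)}\leq\pi_j(U)+\eta\leq2^{-m}(1-2^m\eta)\leq\Big(\frac{e^{-2\eta}}2\Big)^m,
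\]
because $2^m\geq2m$. Set $Z:=|A\cap Q_{j-L}|\,2^{-L}e^{-2\eta L}$. Given $Q_{j-L}$, the expected number of bad subsets of $A\cap Q_j$ is then at most $\sum_{m\geq1}Z^m/m!=e^Z-1$. Since $1\wedge(e^Z-1)\leq2Z$,
\[
\bbP(A\cap Q_j\text{ is bad})\leq2\,\E Z=2\sigma e^{-L^2/n}.
\]
Now let $U=A\cap Q_j$. The difference $2^{-|U|}-\pi_j(U)$ vanishes if $U$ is empty, is at most $1/2$ if $U$ is bad, and is at most $2\eta$ otherwise. As $\bbP(U\neq\emptyset)\leq\sigma\wedge1$, the lemma follows from \eqref{step1}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:hit}]
The union bound gives the inequality with $1$ in place of $\eps_n$. Taking $C_0$ large, we may therefore assume that $n$ is large. We may also assume that $\rho\leq n$, since otherwise the right-hand side is negative. Let $L:=\lceil\sqrt n\log n\rceil$ and $m:=\lceil\log_2n\rceil$, so that $L+m\leq n$ and $e^{-L^2/n}\leq n^{-2}$.

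Let $A^0:=A$, and obtain $A^{i+1}$ by keeping each point of $A^i$ with probability $1/2$, independently of everything else. Set $u_i:=\bbP(A^i\cap Q_{k-i}=\emptyset)$. For $0\leq i<m$ and $j:=k-i-1$ we have
\[
u_{i+1}=\E\,2^{-|A^i\cap Q_j|},\qquad 2^{-j}\,\E|A^i|=2\rho.
\]
Apply Lemma \ref{lem:step} conditionally on $A^i$ and average, using the concavity of $\sigma\wedge1$:
\[
u_i\geq u_{i+1}-(2\rho\wedge1)\frac Ln-\frac{2\rho}{n^2}\geq u_{i+1}-(\rho\wedge1)\frac{4L}n.
\]
Finally, Jensen's inequality and $\log(1-t)\geq-t-t^2$ for $0\leq t\leq1/2$ give
\[
u_m=\E(1-2^{-m})^{|A\cap Q_{k-m}|}\geq(1-2^{-m})^{2^m\rho}\geq e^{-\rho}(1-2^{-m}\rho)\geq e^{-\rho}-\frac{\rho\wedge1}n.
\]
Hence $u_0\geq e^{-\rho}-(\rho\wedge1)(4mL+1)/n$.
\end{proof}

\begin{remark}
This also sharpens the finite blocklength bounds of \cite{PPV} for the binary erasure channel. Fix an erasure probability in $]0,1[$, let $D$ be the number of unerased letters, and put $\rho_k:=M2^{-k}$. For a code $A$ with $M$ words, the best decoder succeeds with probability $\sum_k\bbP(D=k)\,\bbP(A\cap Q_k\neq\emptyset)/\rho_k$. The last ratio exceeds $(1-e^{-\rho_k})/\rho_k$ by at most $\min\{\rho_k,\eps_n,\eps_n/\rho_k\}$, and for a random code its mean is at least $(1-e^{-\rho_k})/\rho_k$. Since $\bbP(D=k)=O(N^{-1/2})$ and $D$ is concentrated, the optimal success probability is
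\[
\E\big[(1-e^{-\rho_D})/\rho_D\big]+O(N^{-1}\log^3N),\qquad\text{uniformly in }M\leq2^N.
\]
\end{remark}

\subsection{From sets to entropies}
We return to the notation of Lemma \ref{lem:int}. The next statement contains the first half of Theorem \ref{thm:profile}, together with a remainder needed for Theorem \ref{thm:poisson}.

\begin{prop}\label{prop:ent}
Let $X\in\cX(2,N)$ and $n:=k\wedge(N-k)\geq2$. The function
\[
R(s):=\E e^{-sY}-e^{-\psi(s)}+\min\{s^2,\eps_ns,\eps_n\}
\]
is non-negative, and
\begin{multline}\label{rem}
\Psi_k(H)-\HH_k(X)+\eps_n\Big(2+\log\frac1{\eps_n}\Big)\\
\geq\int_0^\infty\Big(R(s)+\frac{e^{-s}}2\big(\psi(s)-\psi_\rho(s)\big)^2\Big)\frac{ds}{s^2}.
\end{multline}
\end{prop}

\begin{proof}
Apply Proposition \ref{prop:hit} conditionally on $A_s$. By \eqref{void}, Jensen's inequality and $\psi(s)\leq s$, we get $\E e^{-sY}\geq e^{-\psi(s)}-\eps_n(s\wedge1)$. The union bound also gives $\E e^{-sY}\geq1-\psi(s)\geq e^{-\psi(s)}-s^2$. Hence $R\geq0$.

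The integral of $\min\{s^2,\eps_ns,\eps_n\}$ against $ds/s^2$ is $\eps_n(2+\log(1/\eps_n))$. By Taylor's formula on $[0,s]$,
\[
e^{-\psi}-e^{-\psi_\rho}\geq e^{-\psi_\rho}(\psi_\rho-\psi)+\tfrac12e^{-s}(\psi-\psi_\rho)^2.
\]
In view of \eqref{int1}, it remains to prove that
\begin{equation}\label{cross}
\int_0^\infty e^{-\psi_\rho(s)}\big(\psi_\rho(s)-\psi(s)\big)\frac{ds}{s^2}\geq0.
\end{equation}
The ratio
\[
\frac{\psi'(s)}{\psi_\rho'(s)}=\sum_z\mu(z)\,e^{s(1/\rho-2^k\mu(z))}
\]
is convex and equals $1$ at $s=0$. So the set where it is at most $1$ is an interval starting at $0$. As $\psi(0)=\psi_\rho(0)$, there is $s_0\in[0,\infty]$ such that $\psi_\rho-\psi$ is non-negative before $s_0$ and non-positive after it. Since $\psi_\rho$ is increasing, with $\psi_\rho(\infty):=\rho$,
\[
\big(e^{-\psi_\rho(s)}-e^{-\psi_\rho(s_0)}\big)\big(\psi_\rho(s)-\psi(s)\big)\geq0\qquad\text{for all }s.
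\]
Integrating and using \eqref{int2}, we obtain \eqref{cross}.
\end{proof}

We record the summed form of this bound. Uniformly over $X\in\cX(2,N)$ with $h/N\in[\alpha,1-\alpha]$,
\begin{equation}\label{sum}
\sum_{k=0}^N\big(\phi_k-\delta_k(X)\big)^+=O\Big(\frac{\log^4N}{\sqrt N}\Big).
\end{equation}
Indeed, each term with $|k-h|\leq\log_2N$ is $O(N^{-1/2}\log^3N)$ by \eqref{dphi} and \eqref{rem}. The other terms add up to $O(1/N)$, by \eqref{tail} and $\delta_k\geq0$.

\section{Random construction and optimality}\label{sec:rand}

\subsection{Sparse random supports}
We use the construction of \cite[Section 4]{BZ2}, slightly modified so that the entropy is prescribed exactly. Here $d$ is arbitrary.

\begin{prop}\label{prop:rand}
For every $H\in[0,N\log d]$ there is a random law $\mu$ on $\{0,\dots,d-1\}^N$, with entropy exactly $H$, such that
\[
\E\,\delta_k(\mu)\leq\phi_k+2e^{-H},\qquad0\leq k\leq N.
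\]
\end{prop}

\begin{proof}
Let $M:=\lfloor e^H\rfloor$. By continuity, the segment joining the uniform laws on $\{1,\dots,M\}$ and on $\{1,\dots,M+1\}$ contains a probability vector $(w_i)$ with entropy $H$, and $w_i\leq1/M$ for all $i$. Place its non-zero weights at distinct, uniformly chosen points to obtain $\mu$.

Given its size $m$, the set $A_s$ is now a uniformly random set of $m$ points. It therefore misses $Q_k$ with probability at most $(1-d^{-k})^m$. Averaging over $\mu$ as well, we get from \eqref{void}
\[
\E e^{-sY}\leq\prod_i\Big(1-d^{-k}\big(1-e^{-sd^kw_i}\big)\Big)\leq e^{-\psi(s)}\leq e^{-\psi_{\rho'}(s)},\qquad\rho':=Md^{-k}.
\]
The last step holds because $(1-e^{-tw})/w$ decreases in $w$. Comparing $Y$ with $\Pi_{\rho'}/\rho'$ by \eqref{ylogy}, we find $\E\,\HH_k(\mu)\geq\Psi_k(\log M)$. Since $g$ is increasing,
\[
\Psi_k(\log M)\geq\Psi_k(H)-(H-\log M)\geq\Psi_k(H)-2e^{-H}.\qedhere
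\]
\end{proof}

Propositions \ref{prop:ent} and \ref{prop:rand} prove Theorem \ref{thm:profile}.

\subsection{Proof of Theorem \ref{thm:max}}
Let $h=xN$. By \eqref{sum}, \eqref{tail} and Proposition \ref{prop:rand}, the minimum of $\sum_k\delta_k(X)$ over binary systems with entropy $h\log2$ is
\begin{equation}\label{minsum}
\sum_{k\in\Z}\phi_k+O(N^{-1/2}\log^4N).
\end{equation}
With \eqref{V}, this proves (1). Point (3) is Lemma \ref{lem:theta} in the Appendix.

It follows from (1) and (3) that $V_2(N)<9$ for large $N$. By \eqref{V}, the maximizers then have $|h-N/2|\leq3$. Minimizing over this range gives
\[
V_2(N)=\theta_2(r)+O(N^{-1/2}\log^4N),
\]
which is the expansion in (2). The sign of the error follows from $V_2(N)\leq V_2(N+2)$, proved independently in Section \ref{sec:mono}.\qed

\subsection{Proof of Theorem \ref{thm:poisson}}
By \eqref{V} and \eqref{minsum}, the hypothesis gives $\sum_k(\delta_k(X^N)-\phi_k)\to0$. The sum of the negative parts tends to $0$ by \eqref{sum}. Hence $\sum_k|\delta_k(X^N)-\phi_k|\to0$, which is (1).

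For $k=k_N$, the left-hand side of \eqref{rem} therefore tends to $0$. Put $\rho_N:=e^{\HH(X^N)}2^{-k_N}$. Then $\E e^{-sY}-e^{-\psi}$ and $\psi-\psi_{\rho_N}$ tend to $0$ in $L^1$ on compact subsets of $]0,\infty[$. These functions are $2$-Lipschitz, so they tend to $0$ pointwise. Thus $\E e^{-sY}\to e^{-\psi_\rho(s)}$ for all $s>0$, and $Y$ converges in law to $\Pi_\rho/\rho$. The variable in (2) has the law of $\rho_NY$.\qed

\section{Larger alphabets}\label{sec:d}

We now prove Theorem \ref{thm:d}. Summation by parts gives
\begin{equation}\label{parts}
(N+1)\frac{\I(X)}{\log d}=\sum_{k=0}^{N-1}(N-1-2k)\Delta_k(X).
\end{equation}
Since $\sum_{k<N/2}(N-1-2k)=(N^2-r)/4$, this reads
\begin{equation}\label{W}
V(X)-\frac r4=\sum_{k=0}^{N-1}(N-1-2k)\big(\un{k<N/2}-\Delta_k(X)\big),
\end{equation}
where every term is non-negative.

\subsection{Existence of the constant}\label{sec:mono}

\begin{lemma}\label{lem:window}
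Let $X\in\cX(d,N)$, $a\geq0$, $n\geq1$ and $a+n\leq N$. Then
\[
V_d(n)-\frac{n\bmod2}4\leq\sum_{k=0}^{n-1}(n-1-2k)\big(\un{k<n/2}-\Delta_{a+k}(X)\big).
\]
\end{lemma}

\begin{proof}
Choose uniformly two disjoint sets $S,J$ of sizes $a,n$. Let $\mu'$ be the conditional law of $X_J$ given $X_S$, a random law on $n$ coordinates. Then $\E\,\HH_k(\mu')=\HH_{a+k}(X)-\HH_a(X)$, so $\E\,\Delta_k(\mu')=\Delta_{a+k}(X)$. Now average \eqref{W} over $\mu'$.
\end{proof}

Taking $a=1$ and $n=N-2$, the right-hand side is \eqref{W} without its first and last terms. Hence $V_d(N-2)\leq V_d(N)$. By \eqref{V} and Proposition \ref{prop:rand} with $h=N/2+O(1)$, the limits $v_d(r)$ are at most $\theta_d(r)$.

The strict inequality $v_d(r)>r/4$ follows from the absence of ideal systems \cite[Section 3]{BZ2}; here is a short argument. Suppose that $V(X)=r/4$ and $K:=\lfloor N/2\rfloor\geq2$. By \eqref{W}, any $K$ coordinates are jointly uniform and any $K+1$ determine $X$. So we can find $d+1$ points of the support which agree on the first $K-2$ coordinates. Two of them agree on at most two further coordinates, while each further coordinate produces an agreement. Thus $N-K+2\leq d(d+1)$, which fails for large $N$. This proves point (1).

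\subsection{Random linear codes}
Let $d$ be a prime power and $N=2K$. Take independent uniform vectors $G_1,G_2,\dots$ in $\mathbb F_d^K$, and let $X$ be the system $(G_i\cdot u)_{i\leq N}$ with $u$ uniform in $\mathbb F_d^K$. Given the $G_i$, the entropy of $X_S$ is $\log d$ times the rank of $(G_i)_{i\in S}$.

For $0\leq i<K$, let $\tau_i+1$ be the first time at which $G_1,G_2,\dots$ reach rank $i+1$. The waiting times are geometric, so
\[
\E\,\Delta_k=\sum_{i=0}^{K-1}\bbP(\tau_i=k),\qquad\E\,\tau_i=i+\sum_{j=K-i}^K\frac1{d^j-1}.
\]
Extending the sum \eqref{parts} to $k\geq N$ only adds negative terms. Hence
\[
(N+1)\frac{\I(d,N)}{\log d}\geq\sum_{i=0}^{K-1}(N-1-2\,\E\tau_i)=K^2-2\sum_{j=1}^K\frac j{d^j-1},
\]
and $v_d(0)\leq\ell_d$.

By Lemma \ref{lem:theta}, $\theta_d(0)>2.31/\log^2d$. For $d=3$ we have $\ell_3<1.9<2.31/\log^23$. For $d\geq4$, the inequality $d^j-1\geq d^{j-1}(d-1)$ gives
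\[
\ell_d\log^2d\leq\frac{2d^2\log^2d}{(d-1)^3}.
\]
The right-hand side decreases on $[4,\infty[$ and is less than $2.28$ at $d=4$. This proves point (2).

\subsection{A lower bound for large $d$}
We need a version of the argument of Lemma \ref{lem:step} for pairs, valid on any alphabet. Let $S=S_k$ be independent of $X$. Given $S$ and $X$, let $X'$ be drawn from $\nu$, the conditional law of $X$ given $X_S$. Let $t$ be the proportion of the coordinates outside $S$ on which $X$ and $X'$ agree.

\begin{lemma}\label{lem:pair}
For fixed $d$, we have $\E(1/d-t)^+\to0$ as $n:=k\wedge(N-k)\to\infty$, uniformly in the law $\mu$ of $X$.
\end{lemma}

\begin{proof}
Fix $0<\eta<1/(2d)$ and let $L:=\lfloor\eta n\rfloor$. Call $z$ \emph{bad} if its number $F$ of agreements with $X$ satisfies $0\leq(F-k)/(N-k)<1/d-2\eta$. Let $m_j:=\mu\{z:z_{S_j}=X_{S_j}\}$, and let $m'$ be the part of $m_k$ carried by bad points.

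For $k-L\leq j<k$, a bad point which agrees with $X$ on $S_j$ also agrees on $S_{j+1}$ with conditional probability $(F-j)/(N-j)\leq1/d-\eta$. Thus $\E(m'/m_{k-L})\leq(1/d-\eta)^L$. Moreover $\E(m_{k-L}/m_k)\leq d^L$, because $m_k/m_{k-L}$ is the conditional probability of the observed value of a variable with $d^L$ values. By the Cauchy--Schwarz inequality,
\[
\bbP(X'\text{ is bad})=\E\frac{m'}{m_k}\leq\E\sqrt{\frac{m'}{m_k}}\leq(1-d\eta)^{L/2}.
\]
Let $n\to\infty$, then $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:d}(3)]
Let $N=2K$ and $k=K-1$, and choose $i$ uniformly outside $S$. Set
\[
a:=d\,\nu(X),\qquad b:=d\,\nu\{z:z_i=X_i\},\qquad\text{so that }0<a\leq b\leq d.
\]
Then $\E\log b=(1-\Delta_{K-1})\log d$ and $\E\log(b/a)=\HH_N(X)-\HH_K(X)$. Also $\E(1/b)\leq1$. Put $f(b):=\log b+1/b-1\geq0$. By \eqref{W},
\begin{equation}\label{Phi}
V(X)\log d\geq\E\log b+\E\log(b/a)\geq\E\,\Phi,\qquad\Phi:=\log(b/a)+f(b).
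\end{equation}
Separating the event $X'=X$, we also have
\begin{equation}\label{bbar}
\E(b\mid S,X)=d\,\E(t\mid S,X)\geq a+1-\frac ad-\zeta,
\end{equation}
where $\zeta:=d\,\E((1/d-t)^+\mid S,X)$. By Lemma \ref{lem:pair}, $\E\zeta\to0$ as $N\to\infty$.

Fix $0<\eta<1/4$, let $d$ be large in terms of $\eta$, and put $\beta:=(\log d-1)/d$. We claim that
\begin{equation}\label{claim}
\E(\Phi\mid S,X)\geq\beta\,(2-2\eta-4/d-2\zeta).
\end{equation}
If $a>2$, then $\Phi\geq f(2)>0$. If $a<1-\eta$, then either $b\leq1-\eta/2$ or $b/a\geq(1-\eta/2)/(1-\eta)$, so $\Phi$ exceeds a positive constant depending only on $\eta$. In both cases $\Phi\geq2\beta$ for large $d$.

Suppose now that $1-\eta\leq a\leq2$. By concavity,
\[
\log\frac ba\geq\frac{b-a}{d-a}\log\frac da\geq\beta(b-a).
\]
Moreover $f(b)\geq\beta(b-1-\eta)$ on $]0,d]$. This is clear for $b\leq1+\eta$. It holds on $[1+\eta,2]$ as soon as $\beta\leq f(1+\eta)$. It holds at $b=d$, hence on $[2,d]$, where $f$ is concave. So $\Phi\geq\beta(2b-a-1-\eta)$, and \eqref{claim} follows from \eqref{bbar}.

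Combining \eqref{Phi} and \eqref{claim} and letting $N\to\infty$, we get
\[
d\,v_d(0)\geq\Big(1-\frac1{\log d}\Big)\Big(2-2\eta-\frac4d\Big).
\]
Since $\eta$ is arbitrary and $\ell_d\sim2/d$, the proof is complete.
\end{proof}

\section{Results for Arbitrary Intricacies}\label{sec:gen}

Let $\I^c$ be any intricacy and, for $h\in[0,N]$, set
\[
G^c_d(N,h):=\Big(\frac N2-\E|D_N-h|\Big)\log d-\I^c(d,N,h/N).
\]
This is the gap between the upper bound of \cite[Theorem 5.1]{BZ2} and the true maximum. By \eqref{Ic}, it is the minimum of $2\sum_kp_N(k)\delta_k(X)$ over systems with entropy $h\log d$.

\begin{theorem}\label{thm:main}
Let $0<\alpha<1/2$.
\begin{enumerate}
\item Uniformly in $c$ and in $h/N\in[\alpha,1-\alpha]$,
\[
G_2^c(N,h)=2\sum_{k=0}^Np_N(k)\,\phi\big((h-k)\log2\big)+O\Big(\frac{\log^4N}N\Big).
\]
Any system attaining $\I(2,N,h/N)$ attains $\I^c(2,N,h/N)$ up to this error, simultaneously for all $c$.
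\item If $x\in\,]0,1[\,\cap\supp\lambda_c$ and $h=xN+O(1)$, then
\[
G^c_2(N,h)\sim\big(\Theta_2(h)-B(h)\big)\,p_N(\lfloor xN\rfloor)\log2.
\]
\item If $1/2\in\supp\lambda_c$, then
\[
\frac{\I^c(2,N)}{\log2}=\frac N2-\E\Big|D_N-\frac N2\Big|-\Big(\theta_2(r)-\frac r4+o(1)\Big)\,p_N(\lfloor N/2\rfloor).
\]
\item Let $d\geq2$, $x\in\,]0,1[$ and $h=xN+O(1)$. If $x\in\supp\lambda_c$, then for large $N$ the ratio $G^c_d(N,h)/p_N(\lfloor xN\rfloor)$ lies between two positive constants. Otherwise $G^c_d(N,h)$ is exponentially small in $N$.
\end{enumerate}
\end{theorem}

Thus one constant governs all binary intricacies with $1/2\in\supp\lambda_c$. No regularity of $\lambda_c$ is needed, because of the following lemma.

\begin{lemma}\label{lem:flat}
Let $x\in\,]0,1[\,\cap\supp\lambda_c$ and $k_0:=\lfloor xN\rfloor$. Then $p_N(k_0)=e^{-o(N)}$, and $p_N(k_0+j)/p_N(k_0)\to1$ for each $j\in\Z$. For large $N$, this ratio is at most $2(3/2)^{|j|}$ for all $j$.
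\end{lemma}

\begin{proof}
Let $b_k(w):=\binom Nkw^k(1-w)^{N-k}$. We use the standard bounds
\begin{equation}\label{bin}
\frac{e^{-N\,\mathrm{KL}(k/N,w)}}{N+1}\leq b_k(w)\leq e^{-2N(k/N-w)^2},
\end{equation}
where $\mathrm{KL}$ is the relative entropy of Bernoulli laws. The first gives $p_N(k_0)=e^{-o(N)}$, since $\lambda_c$ charges every neighborhood of $x$.

Given $1<\omega\leq3/2$, choose $\eta>0$ so small that, for large $N$,
\[
\frac{b_{k+1}(w)}{b_k(w)}=\frac{(N-k)w}{(k+1)(1-w)}\in[\omega^{-1},\omega]
\]
whenever $|w-x|\leq2\eta$ and $|k-k_0|\leq\eta N$. For such $k$, the other values of $w$ contribute at most $e^{-\eta^2N}=o(p_N(k_0))$ to $p_N(k)$. So the ratio lies between $\omega^{-|j|}-o(1)$ and $\omega^{|j|}+o(1)$, uniformly for $|j|\leq\eta N$. For $|j|>\eta N$ it is at most $1/p_N(k_0)\leq\omega^{|j|}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For every $d$, Proposition \ref{prop:rand} gives
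\begin{equation}\label{Gup}
G_d^c(N,h)\leq2\sum_kp_N(k)\phi_k+4d^{-h}.
\end{equation}

(1) Call $k$ \emph{central} if $k/N\in[\alpha/2,1-\alpha/2]$. For central $k$, Stirling's formula gives $\sup_wb_k(w)=O(N^{-1/2})$, hence $p_N(k)=O(N^{-1/2})$ uniformly in $c$. For the other $k$, $\phi_k$ is exponentially small. The formula now follows from \eqref{sum} and \eqref{Gup}.

If $X$ attains $\I(2,N,h/N)$, then $\sum_k|\delta_k-\phi_k|=O(N^{-1/2}\log^4N)$ by \eqref{sum} and \eqref{minsum}. In particular $\sum_k\delta_k=O(1)$, and the monotonicity of $\delta_k$ on each side of $h$ gives $\delta_k=O(1/N)$ for non-central $k$. Hence $\sum_kp_N(k)|\delta_k-\phi_k|=O(N^{-1}\log^4N)$.

(2) By Lemma \ref{lem:flat}, \eqref{tail} and dominated convergence,
\[
\sum_kp_N(k)\phi_k\sim p_N(k_0)\sum_{k\in\Z}\phi_k.
\]
The terms $(\phi_k-\delta_k(X))^+$ are at most $\phi_k$ and tend to $0$ uniformly by \eqref{sum}. The same argument therefore gives $\sum_kp_N(k)(\phi_k-\delta_k(X))^+=o(p_N(k_0))$, uniformly in $X$. We conclude with \eqref{Gup}.

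(3) The functions $h\mapsto\E|D_N-h|$ and $h\mapsto(h-N/2)^2+B(h)$ are convex, piecewise affine and symmetric about $N/2$. At an integer $k$ their slopes jump by $2p_N(k)$ and by $2$ respectively. By Lemma \ref{lem:flat}, uniformly for $|h-N/2|\leq3$,
\[
\frac{\E|D_N-h|-\E|D_N-N/2|}{p_N(\lfloor N/2\rfloor)}=\Big(h-\frac N2\Big)^2+B(h)-\frac r4+o(1).
\]
Add the gap given by (2) and minimize over $h$. By convexity, the values with $|h-N/2|>3$ cannot be optimal, as $\theta_2(r)<9$.

(4) The upper bounds follow from \eqref{Gup} and \eqref{tail}, with Lemma \ref{lem:flat} if $x\in\supp\lambda_c$ and with \eqref{bin} otherwise. For the lower bound, fix $n=2L+1$ such that $V_d(n)>1/4$, and apply Lemma \ref{lem:window} with $a=\lfloor h\rfloor-L$. The middle term has weight zero. For $j\neq\lfloor h\rfloor$ we have $|\un{j<\lfloor h\rfloor}-\Delta_j|\log d=|\delta_{j+1}-\delta_j|$. Hence every $X$ with entropy $h\log d$ satisfies
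\[
0<\Big(V_d(n)-\frac14\Big)\log d\leq2n\sum_{|j-\lfloor h\rfloor|\leq L+1}\delta_j(X).
\]
On this range $p_N(j)\sim p_N(k_0)$, and the result follows.
\end{proof}

\appendix

\section{The function $\Theta_d$}

\begin{lemma}\label{lem:theta}
There is a centered random variable $\Xi$, with variance $\kappa$ given by \eqref{kappa}, such that for all $d\geq2$ and $h\in\R$
\begin{equation}\label{theta}
\Theta_d(h)=\frac\kappa{\log^2d}+\E\,B\Big(h-\frac\Xi{\log d}\Big).
\end{equation}
Moreover $\kappa>2.31$, and $|\Theta_2(h)-\frac16-\kappa/\log^22|<10^{-6}$ for all $h$.
\end{lemma}

\begin{proof}
Let $T$ be a standard exponential variable. Let $U\in\,]0,1[$ be independent of $T$, with $\bbP(U>v)=-v/\log(1-v)$, and set $\Xi:=\log T-\log U$. Since $\bbP(U\leq v)=O(v)$, the variable $\Xi$ has finite moments. Use $\log(1+m)=\int_0^\infty(1-e^{-ms})e^{-s}\,ds/s$ and substitute $v=1-e^{-s}$:
\[
g(\rho)=\int_0^1\frac{1-e^{-\rho v}}{-\log(1-v)}\,dv=\int_0^1\bbP(T<\rho v)\,\bbP(U>v)\frac{dv}v=\E(\log\rho-\Xi)^+.
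\]
Letting $\rho\to\infty$ and using \eqref{tail}, we get $\E\,\Xi=0$. The variable $\log T$ has mean $-\gamma$ and variance $\pi^2/6$. So $\E\log U=-\gamma$ as well, while
\[
\E\log^2U=2\int_0^1\bbP(U\leq v)\log\frac1v\,\frac{dv}v.
\]
Thus $\Xi$ has variance $\kappa$. Comparing power series shows that $-\log(1-v)\geq v/(1-v/2)$, that is, $\bbP(U\leq v)\geq v/2$. Hence $\kappa\geq\pi^2/6-\gamma^2+1>2.31$.

For $y\geq0$ we have $2\sum_{k\geq0}(y-k)^+=y^2+y+B(y)$. Translating by an integer if necessary, we deduce that for all real $y$ and $h$
\begin{multline*}
2\sum_{k\in\Z}\Big[(y-k)^+-(h-k)^+-(y-h)\un{k<h}\Big]\\
=(y-h)^2+(2h+1-2\lceil h\rceil)(y-h)+B(y)-B(h).
\end{multline*}
The terms on the left are non-negative. For $y=h-\Xi/\log d$, the $k$th term has mean $\phi((h-k)\log d)/\log d$. Taking expectations gives \eqref{theta}.

Finally,
\[
B(y)=\frac16-\sum_{m\geq1}\frac{\cos(2\pi my)}{\pi^2m^2},\qquad
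|\E e^{it\Xi}|\leq|\Gamma(1+it)|=\sqrt{\frac{\pi t}{\sinh\pi t}}.
\]
The last quantity is less than $5\cdot10^{-6}$ for $t\geq2\pi/\log2$. So the oscillating part of $\Theta_2$ is at most $\frac56\cdot10^{-6}$.
\end{proof}

\end{document}
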